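\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\br}{\bar\rho}

\title[The minimal dimension of Bernoulli convolutions]{The minimum of the dimension of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_\beta$ be the Bernoulli convolution with parameter $\beta\in(1,2)$, and let $\beta_3\approx1.8392867552$ be the tribonacci number. We prove the conjecture of D.-J.~Feng and Z.~Feng that
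\[
\dim(\mu_\beta)>\dim(\mu_{\beta_3})=0.98040931953\pm10^{-11}\qquad\text{for all }\beta\neq\beta_3.
\]
Their computer-assisted theorem confines the minimum to an interval of radius $10^{-8}$ about $\beta_3$. We show that $\dim(\mu_\beta)>0.981$ whenever $0<|\beta-\beta_3|\le10^{-7}$. We also prove, with no transversality assumption, that every parameter with dimension less than $1$ is a strict local minimum at which the dimension jumps.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

In this paper we determine the smallest possible dimension of a Bernoulli convolution, and the parameter at which it occurs.

We start with the definitions. For $\beta>1$, the \emph{Bernoulli convolution} $\mu_\beta$ is the self-similar measure generated by the two maps $x\mapsto\beta^{-1}x$ and $x\mapsto\beta^{-1}x+1-\beta^{-1}$, taken with equal weights. By \cite{FengHu2009}, the local dimension
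\[
\lim_{r\to0}\frac{\log\mu_\beta([x-r,x+r])}{\log r}
\]
exists and takes the same value at $\mu_\beta$-almost every $x$. This value is denoted by $\dim(\mu_\beta)$.

The interesting range is $\beta\in(1,2)$, where the two maps overlap. By the work of Hochman \cite{Hochman2014} and Varj\'u \cite{Varju2019}, the dimension can be less than $1$ only at roots of polynomials with coefficients $0,\pm1$. It is less than $1$ at Pisot numbers \cite{Garsia1963} and, according to a recent preprint \cite{CFMZ2026}, at quartic Salem numbers. For the \emph{tribonacci number} $\beta_3=1.839286755214\ldots$, the real root of $x^3-x^2-x-1$, a series formula found by Feng \cite{Feng2005} and by Grabner, Kirschenhofer and Tichy \cite{GKT2002} gives
\begin{equation}\label{e-value}
\dim(\mu_{\beta_3})=0.98040931953\pm10^{-11}.
\end{equation}

Lower bounds valid for all $\beta\in(1,2)$ were obtained by Hare and Sidorov \cite{HareSidorov2018} ($0.82$), by Kleptsyn, Pollicott and Vytnova \cite{KPV2022} ($0.96399$), and by Feng and Feng \cite{FengFeng2022} ($0.98040856$). Feng and Feng showed in addition that the infimum is attained within distance $10^{-8}$ of $\beta_3$. They conjectured that $\beta_3$ is the unique minimiser \cite[Conjecture~1.3]{FengFeng2022}. Our main result confirms this, and shows that the minimum is isolated from all other values.

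\begin{theorem}\label{thm-main}
For every $\beta\in(1,2)\setminus\{\beta_3\}$,
\[
\dim(\mu_\beta)>0.9804094>\dim(\mu_{\beta_3}).
\]
In particular, the best uniform lower bound on $\dim(\mu_\beta)$ is $\dim(\mu_{\beta_3})$, and it is attained only at $\beta_3$.
\end{theorem}

Away from $\beta_3$ we rely on the computer-assisted theorem of \cite{FengFeng2022}. That method bounds the dimension simultaneously on small closed intervals of parameters by means of a finite partition. Refining it brings the bound closer to \eqref{e-value}, but does not separate $\beta_3$ from the parameters arbitrarily near it. This separation is provided by our second result.

\begin{theorem}\label{thm-local}
If $0<|\beta-\beta_3|\le10^{-7}$, then $\dim(\mu_\beta)>0.981$.
\end{theorem}

The proof of Theorem \ref{thm-local} is independent of the computations in \cite{FengFeng2022}, and its numerical part can be checked on a pocket calculator. The idea is as follows. The dimension measures how well the first digit of a random point can be guessed from its position. At $\beta_3$ the digit strings $1000$ and $0111$ give the same copy of the measure, so the position cannot tell them apart. After a perturbation, the two copies differ by a small translation. However small it is, there is a frequency at which this translation changes the phase by a definite amount, and at which the Fourier transform of the measure still has modulus about $0.1$. The latter property is inherited from $\mu_{\beta_3}$, whose Fourier transform does not tend to zero, as Erd\H os \cite{Erdos1939} observed. A sine wave of that frequency improves the guess by an amount that does not shrink as $\beta\to\beta_3$. Trigonometric test functions are also used in \cite{CFMZ2026}, there to bound the dimension from above.

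The closest earlier result of this local kind is due to Wu \cite[Theorem~3.1]{Wu2025}. Using Hochman's inverse theorem for entropy, he proved that in a family of self-similar measures satisfying a transversality condition, the dimension jumps upwards on leaving any parameter with a dimension drop. For Bernoulli convolutions, transversality is available on a part of $(1,2)$ which contains $\beta_3$. Wu's theorem therefore gives a jump at $\beta_3$, but neither the size of the jump nor the neighbourhood is explicit, and so it does not cover the interval left open in \cite{FengFeng2022}. Our last result extends the qualitative statement to the whole range of parameters.

\begin{theorem}\label{thm-jump}
Let $\beta_0\in(1,2)$ satisfy $\dim(\mu_{\beta_0})<1$. Then
\[
\liminf_{\beta\to\beta_0,\ \beta\ne\beta_0}\dim(\mu_\beta)>\dim(\mu_{\beta_0}).
\]
\end{theorem}

Section \ref{S-2} collects the results that we quote. In Section \ref{S-3} we bound the dimension near $\beta_3$ from below in terms of a test function. In Section \ref{S-4} we choose this function and prove Theorems \ref{thm-local} and \ref{thm-main}. Theorem \ref{thm-jump} is proved in Section \ref{S-5}, and Section \ref{S-6} contains two closing remarks.

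\section{Preliminary}\label{S-2}

All logarithms are natural. We write $H(\cdot\mid\cdot)$ for conditional entropy and $I(\cdot\,;\cdot)$ for mutual information; see \cite{CoverThomas} for their standard properties. Let $\sigma_0,\sigma_1,\ldots$ be independent random variables, uniformly distributed on $\{-1,1\}$, and put
\[
X_\beta=\sum_{n=0}^\infty\sigma_n\beta^{-n}.
\]
The distribution of $X_\beta$ is an affine image of $\mu_\beta$. The projection entropy formula of Feng and Hu takes the following form.

\begin{theorem}[{\cite[Theorem~2.8]{FengHu2009}}]\label{thm-FH}
For $\beta\in(1,2)$,
\[
\dim(\mu_\beta)\log\beta=\log2-H(\sigma_0\mid X_\beta)=I(\sigma_0;X_\beta).
\]
\end{theorem}

The next two results are needed only to pass from Theorem \ref{thm-local} to Theorem \ref{thm-main}.

\begin{theorem}[\cite{FengFeng2022}]\label{thm-FF}
\begin{itemize}
\item[(i)] $\dim(\mu_\beta)\ge\dim(\mu_{\beta^k})$ for all $\beta>1$ and all integers $k\ge1$.
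\item[(ii)] If $\beta\in[\sqrt2,2)$ and $|\beta-\beta_3|\ge10^{-8}$, then
\[
\dim(\mu_\beta)>0.9804094>\dim(\mu_{\beta_3}).
\]
\end{itemize}
\end{theorem}

Part (i) is \cite[Lemma~5.1(i)]{FengFeng2022}, which extends \cite[Proposition~2.1]{HareSidorov2018}. Part (ii) is \cite[Theorem~1.2 and Lemma~5.1(ii)]{FengFeng2022}; the intermediate constant $0.9804094$ is stated at the end of the proof of that theorem.

\begin{theorem}[{\cite[Theorem~2.7]{HareSidorov2018}}]\label{thm-HS}
If $\beta\in(1,2)$ is algebraic and is not a square in $\Q(\beta)$, then $\dim(\mu_{\sqrt\beta})=1$.
\end{theorem}

The following is used only in Section \ref{S-5}.

\begin{theorem}[\cite{Hochman2014,Varju2019}]\label{thm-HV}
If $\beta\in(1,2)$ and $\dim(\mu_\beta)<1$, then $\beta^{-1}$ is a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$.
\end{theorem}

Our lower bounds come from a variational form of Theorem \ref{thm-FH}.

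\begin{lem}\label{lem-Gibbs}
Let $\beta\in(1,2)$, and let $F\colon\R\to[-\infty,\log2]$ be a Borel function with $e^{F(z)}+e^{F(-z)}=2$ for all $z$. Then
\[
\dim(\mu_\beta)\log\beta\ge\E\,F(\beta^4\sigma_0X_\beta).
\]
\end{lem}

\begin{proof}
For each $x$, the numbers $q(\sigma\mid x)=\frac12e^{F(\beta^4\sigma x)}$, $\sigma=\pm1$, form a probability vector. Since relative entropy is non-negative,
\[
H(\sigma_0\mid X_\beta)\le-\E\log q(\sigma_0\mid X_\beta)=\log2-\E\,F(\beta^4\sigma_0X_\beta).
\]
Now apply Theorem \ref{thm-FH}.
\end{proof}

\section{A lower bound on the dimension near the tribonacci number}\label{S-3}

In this section and the next, we write
\[
P(x)=x^3-x^2-x-1,\qquad\alpha=\beta_3,\qquad\rho=\alpha^{-1}=0.543689012\ldots,\qquad\br=0.5437.
\]
We fix $\beta$ such that $\varepsilon:=|\beta-\alpha|$ lies in $(0,10^{-7}]$, and set
\[
\lambda=\beta^{-1},\qquad X=X_\beta,\qquad L=\frac1{1-\lambda},\qquad s=\beta P(\beta).
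\]
Thus $|X|\le L$. Since $\alpha P'(\alpha)=10.0615\ldots$ and $\rho^2=0.295597\ldots$, we have
\begin{equation}\label{e-basic}
10.06\,\varepsilon\le|s|\le10.07\,\varepsilon,\qquad|\lambda-\rho|\le0.2956\,\varepsilon,\qquad\max\{\lambda,\rho\}\le\br.
\end{equation}
We shall use the two thresholds
\[
b=2\beta-L+s\approx1.487,\qquad b'=L-s\approx2.191.
\]

We first describe the position of $X+s$ relative to $\pm b$ in terms of the word $w=\sigma_0\sigma_1\cdots\sigma_{14}$. Words are written in the letters $+$ and $-$, and $-v$ denotes the word $v$ with all signs reversed. Consider the blocks $A=({+}{+}{-})$ and $B=({+}{+}{+})$, and put
\[
\cU=\{A^kB(-)^{12-3k}:0\le k\le4\}\cup\{A^5\}.
\]
Let $\cR$ be the set of words of length $15$ which begin with $A^kB$ for some $0\le k\le4$ and do not belong to $\cU$. Then
\[
\#\cU=6,\qquad\#\cR=(2^{12}+2^9+2^6+2^3+1)-5=4676.
\]
All these words begin with $+$, so the sets $\cU,\cR,-\cU,-\cR$ are pairwise disjoint. Let $M$ be the event that $w$ lies in none of the four. This event depends only on $\sigma_0,\ldots,\sigma_{14}$, it is invariant under reversing all signs, and
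\begin{equation}\label{e-PM}
\Prob(M)=\frac{23404}{32768}\in(0.7142,\,0.7143).
\end{equation}

\begin{lem}\label{lem-words}
\begin{itemize}
\item[(i)] If $w\in\cR$, then $X+s>b$.
\item[(ii)] If $w\notin\cU\cup\cR$, then $X+s<b$.
\item[(iii)] If $-w\notin\cU\cup\cR$, then $X+s>-b$.
\end{itemize}
\end{lem}

\begin{proof}
Put $L_*=1/(1-\rho)$ and $b_*=2\alpha-L_*=1.4870\ldots$. From $\alpha=1+\rho+\rho^2=(1-\rho^3)L_*$ we obtain
\begin{equation}\label{e-fixed}
1+\rho-\rho^2+\rho^3b_*=b_*,\qquad1+\rho+\rho^2-\rho^3L_*=b_*.
\end{equation}
By the first identity, if $w$ begins with $A^k$, then
\begin{equation}\label{e-shift}
X_\alpha-b_*=\rho^{3k}\Big(\sum_{n\ge0}\sigma_{n+3k}\rho^n-b_*\Big).
\end{equation}

Suppose that $w\in\cR$ begins with $A^kB$. Then $\sigma_n=1$ for some $3k+3\le n\le14$. By \eqref{e-shift} and the second identity in \eqref{e-fixed},
\[
X_\alpha-b_*=\sum_{n\ge3k+3}(1+\sigma_n)\rho^n\ge2\rho^{14}>2\cdot10^{-4}.
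\]
Suppose instead that $w\notin\cU\cup\cR$. Then $w$ begins with $A^k(-)$ or $A^k({+}{-})$ for some $0\le k\le4$. In both cases the sum in \eqref{e-shift} is at most $1-\rho+\rho^2L_*<1.105$. Hence
\[
X_\alpha-b_*\le-0.38\,\rho^{12}<-2\cdot10^{-4}.
\]

By \eqref{e-basic}, both $|X-X_\alpha|$ and $|L-L_*|$ are at most $|\lambda-\rho|/(1-\br)^2\le1.5\,\varepsilon$. It follows that
\[
|X-X_\alpha|+|s|+|b-b_*|\le26\,\varepsilon<2\cdot10^{-4}.
\]
This proves (i) and (ii). Applying the second case to the sequence $(-\sigma_n)$ gives (iii).
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{pro-test}
Let $u\colon\R\to[-0.17,0.17]$ be an odd Borel function. Then
\[
\dim(\mu_\beta)\log\beta\ge0.59714+\frac18\,\E\Big[\one_M\Big(u(X+s)-\frac12u(X+s)^2\Big)\Big].
\]
\end{proposition}

\begin{proof}
Let $G=u-\log\cosh u$. Since $u$ is odd, $e^{G(z)}+e^{G(-z)}=2$. Moreover,
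\begin{equation}\label{e-G}
G\ge u-\tfrac12u^2\ge-0.19.
\end{equation}
We apply Lemma \ref{lem-Gibbs} to
\[
F(z)=\begin{cases}
-\infty&\text{if }z<-b',\\
\log(2/3)&\text{if }-b'\le z\le-b,\\
G(z)&\text{if }|z|<b,\\
\log(4/3)&\text{if }b\le z\le b',\\
\log2&\text{if }z>b'.
\end{cases}
\]
Note that $s=\beta^4-\beta^3-\beta^2-\beta$. Separating the first four digits, we see that $\beta^4\sigma_0X$ has the same distribution as
\[
Z=X+s+D,
\]
where $D$ is independent of $X$ and distributed as $(1+\sigma_1)\beta^3+(1+\sigma_2)\beta^2+(1+\sigma_3)\beta$. There are three cases.
\begin{itemize}
\item[(a)] With probability $6/8$, $D\ge2\beta^2$. Then $Z\ge2\beta^2-L+s>b'$, so $F(Z)=\log2$.
\item[(b)] With probability $1/8$, $D=2\beta$. Then $Z\ge b$. As $b+b'=2\beta$, we have $Z\le b'$ if and only if $X+s\le-b$. So
\[
F(Z)=\log2-\log(3/2)\,\one_{\{X+s\le-b\}}.
\]
\item[(c)] With probability $1/8$, $D=0$. Then $Z=X+s\ge-b'$.
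\end{itemize}
Adding the three contributions gives
\begin{equation}\label{e-Phi}
\dim(\mu_\beta)\log\beta\ge\frac78\log2+\frac18\,\E\,\Phi(X+s),
\end{equation}
where
\[
\Phi(z)=\begin{cases}
-2\log(3/2)&\text{if }z\le-b,\\
G(z)&\text{if }|z|<b,\\
\log(4/3)&\text{if }z\ge b.
\end{cases}
\]

By Lemma \ref{lem-words} and \eqref{e-G}, $\Phi(X+s)$ equals $G(X+s)$ on $M$, equals $\log(4/3)$ when $w\in\cR$, and is at least $-0.19$ when $w\in\cU$. For the $4682$ words in $(-\cU)\cup(-\cR)$ we use the bound $\Phi\ge-2\log(3/2)$, which holds everywhere. Therefore
\begin{align*}
\E\,\Phi(X+s)-\E[\one_MG(X+s)]
&\ge\frac{4676\log(4/3)-6\cdot0.19-4682\cdot2\log(3/2)}{32768}\\
&>-0.07486.
\end{align*}
Since $\frac78\log2-\frac18\cdot0.07486>0.59714$, the proposition follows from \eqref{e-Phi} and \eqref{e-G}.
\end{proof}

\section{Fourier estimates and the proofs of Theorems \ref{thm-local} and \ref{thm-main}}\label{S-4}

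We keep the notation of Section \ref{S-3}. Put
\[
\theta=\frac1{P'(\alpha)}=0.182803533\ldots,
\]
and define integers $T_k$ by $T_0=T_1=0$, $T_2=1$ and $T_{k+3}=T_{k+2}+T_{k+1}+T_k$.

\begin{lem}\label{lem-arith}
\begin{itemize}
\item[(i)] $\pi|\theta\alpha^k-T_k|\le2.216\,\rho^{k/2}$ for all $k\ge0$.
\item[(ii)] $\displaystyle\prod_{k=-\infty}^9|\cos(\pi\theta\alpha^k)|>0.1023$ \ and \ $\displaystyle\prod_{k=-\infty}^9|\cos(2\pi\theta\alpha^k)|<0.036$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma,\bar\gamma$ be the non-real roots of $P$. The sequence $\sum_{P(z)=0}z^k/P'(z)$ has the same initial values and the same recurrence as $(T_k)$. Hence
\[
T_k=\theta\alpha^k+2\operatorname{Re}\big(\gamma^k/P'(\gamma)\big).
\]
The product of the roots of $P$ is $1$ and its discriminant is $-44$, so $|\gamma|^2=\rho$ and $|P'(\gamma)|^2=44\,\theta$. As $2\pi/\sqrt{44\,\theta}<2.216$, this proves (i).

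For (ii) we use Table \ref{tab-cos}. The product of its third column exceeds $0.103$, and
\[
\prod_{k\le-3}\cos(\pi\theta\alpha^k)\ge1-\frac12\sum_{k\le-3}(\pi\theta\alpha^k)^2=1-\frac{\pi^2\theta^2\rho^6}{2(1-\rho^2)}>0.9939.
\]
This gives the first inequality. The second holds because the product of the fourth column is less than $0.036$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{r|r|c|c}
$k$&$\theta\alpha^k\approx$&$|\cos(\pi\theta\alpha^k)|\ge$&$|\cos(2\pi\theta\alpha^k)|\le$\\ \hline
$-2$&0.054036&0.9856&1\\
$-1$&0.099388&0.9516&0.812\\
0&0.182804&0.8395&0.410\\
1&0.336228&0.4921&0.516\\
2&0.618420&0.3635&0.736\\
3&1.137452&0.9082&0.650\\
4&2.092100&0.9584&0.838\\
5&3.847971&0.8880&0.578\\
6&7.077522&0.9704&0.884\\
7&13.017593&0.9984&1\\
8&23.943086&0.9840&1\\
9&44.038202&0.9928&1\\ \hline
\end{tabular}
\\[2ex]
\caption{The factors in Lemma \ref{lem-arith}(ii).}
\label{tab-cos}
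\end{table}

Next we find a frequency that detects the translation by $s$. The constants below do not depend on $\varepsilon$.

\begin{proposition}\label{pro-freq}
There exists $\omega>0$ such that
\[
\big|\E\big[\one_M\sin(\omega(X+s))\big]\big|\ge0.0631,\qquad
\E\big[\one_M\sin^2(\omega(X+s))\big]\le0.3715.
\]
\end{proposition}

\begin{proof}
Let $x_0=\pi/(1+\alpha)=1.10647\ldots$, so that $\alpha x_0=\pi-x_0<2.036$. Since $s\ne0$, there is a unique integer $N$ for which $\omega:=\pi\theta\alpha^N$ satisfies
\[
x_0\le\omega|s|<\alpha x_0.
\]
Then
\begin{equation}\label{e-sin}
|\sin(\omega s)|\ge\sin x_0>0.894.
\end{equation}
By \eqref{e-basic}, $\omega\ge x_0/(10.07\cdot10^{-7})>10^6$, whereas $\pi\theta\alpha^{23}<7.1\cdot10^5$. Thus $N\ge24$. Also by \eqref{e-basic}, $\omega|\lambda-\rho|\le2.036\cdot0.2956/10.06<0.06$. The mean value theorem now gives
\begin{equation}\label{e-en}
e_n:=|\omega\lambda^n-\pi\theta\alpha^{N-n}|=\omega|\lambda^n-\rho^n|\le0.06\,n\br^{\,n-1},\qquad n\ge0.
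\end{equation}

Write $X=X'+X''$, where
\[
X'=\sum_{n=0}^{N-10}\sigma_n\lambda^n,\qquad X''=\sum_{n=N-9}^\infty\sigma_n\lambda^n.
\]
As $N-10\ge14$, the pair $(\one_M,X')$ is independent of $X''$. Using also the symmetry of $M$, we have for every real $\xi$,
\begin{equation}\label{e-factor}
\E\big[\one_Me^{i\xi(X+s)}\big]=e^{i\xi s}\cdot\E[\one_M\cos(\xi X')]\cdot\prod_{n\ge N-9}\cos(\xi\lambda^n).
\end{equation}

We first estimate the infinite product. By \eqref{e-en},
\[
\sum_{n\ge N-9}e_n\le0.06\sum_{n\ge15}n\br^{\,n-1}=0.06\Big(\frac{15\br^{14}}{1-\br}+\frac{\br^{15}}{(1-\br)^2}\Big)<0.00043.
\]
For numbers $x_n,y_n\in[0,1]$ one has $|\prod x_n-\prod y_n|\le\sum|x_n-y_n|$. So Lemma \ref{lem-arith}(ii), with $k=N-n$, yields
\begin{equation}\label{e-tail}
\prod_{n\ge N-9}|\cos(\omega\lambda^n)|>0.1018,\qquad\prod_{n\ge N-9}|\cos(2\omega\lambda^n)|<0.04.
\end{equation}

We turn to the middle factor in \eqref{e-factor}. For $0\le n\le N-10$, write $\omega\lambda^n=\pi T_{N-n}+\eta_n$. By Lemma \ref{lem-arith}(i) and \eqref{e-en},
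\[
|\eta_n|\le0.06\,n\br^{\,n-1}+2.216\,\rho^{(N-n)/2}.
\]
Squaring and summing, and using $\rho\le\br$ and $N\ge24$ in the cross term, we get
\begin{align*}
\sum_{n=0}^{N-10}\eta_n^2
&\le0.06^2\,\frac{1+\br^2}{(1-\br^2)^3}+2.216^2\,\frac{\rho^{10}}{1-\rho}+2\cdot0.06\cdot2.216\,\frac{\br^{\,23/2}}{(1-\sqrt{\br}\,)^2}\\
&<0.0134+0.0243+0.0035=0.0412.
\end{align*}
Since $\sigma_n=\pm1$ and the $T_k$ are integers, $\cos(\omega X')=\pm\cos\big(\sum_{n\le N-10}\sigma_n\eta_n\big)$, with a sign that is not random. By the inequality $1-\cos x\le x^2/2$ and \eqref{e-PM},
\begin{equation}\label{e-head}
\big|\E[\one_M\cos(\omega X')]\big|\ge\Prob(M)-\frac12\sum_{n=0}^{N-10}\eta_n^2>0.6936.
\end{equation}

Take imaginary parts in \eqref{e-factor} with $\xi=\omega$. By \eqref{e-sin}, \eqref{e-tail} and \eqref{e-head},
\[
\big|\E[\one_M\sin(\omega(X+s))]\big|\ge0.894\cdot0.6936\cdot0.1018>0.0631.
\]
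With $\xi=2\omega$, \eqref{e-factor} and \eqref{e-tail} give $|\E[\one_M\cos(2\omega(X+s))]|\le0.04\,\Prob(M)$. Hence
\[
\E[\one_M\sin^2(\omega(X+s))]\le\tfrac12\cdot1.04\,\Prob(M)<0.3715.\qedhere
\]
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm-local}]
Let $\omega$ be given by Proposition \ref{pro-freq}, and let $\kappa\in\{-1,1\}$ be the sign of $\E[\one_M\sin(\omega(X+s))]$. For the odd function $u(z)=0.17\,\kappa\sin(\omega z)$,
\[
\E\Big[\one_M\Big(u(X+s)-\frac12u(X+s)^2\Big)\Big]\ge0.17\cdot0.0631-\frac{0.17^2}2\cdot0.3715>0.00535.
\]
By Proposition \ref{pro-test},
\[
\dim(\mu_\beta)\log\beta>0.59714+\frac{0.00535}8>0.597808.
\]
On the other hand, $\log\alpha=0.60937786\ldots$, so $\log\beta<0.609378$. Since $0.981\cdot0.609378<0.5978$, we conclude that $\dim(\mu_\beta)>0.981$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
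For $\beta\in[\sqrt2,2)\setminus\{\alpha\}$, the assertion follows from Theorems \ref{thm-local} and \ref{thm-FF}(ii).

Let $\beta\in(1,\sqrt2)$, and let $j\ge1$ be the least integer with $\beta^{2^j}\ge\sqrt2$. Then $\beta^{2^j}<2$. If $\beta^{2^j}\ne\alpha$, then Theorem \ref{thm-FF}(i) and the previous case give $\dim(\mu_\beta)>0.9804094$. If $\beta^{2^j}=\alpha$, then Theorem \ref{thm-FF}(i) with $k=2^{j-1}$ gives $\dim(\mu_\beta)\ge\dim(\mu_{\sqrt\alpha})$. By Theorem \ref{thm-HS}, it remains to check that $\sqrt\alpha\notin\Q(\alpha)$.

Suppose otherwise. Then $\sqrt\alpha$ is a cubic algebraic integer, with minimal polynomial $x^3+a_1x^2+a_2x+a_3$, say. The squares of its conjugates are the roots of $P$, so
\[
P(x^2)=(x^3+a_2x)^2-(a_1x^2+a_3)^2.
\]
Comparing coefficients, $a_2^2=2a_1a_3-1$ and $a_1^2=2a_2+1$. The first equation makes $a_2$ odd. The second then gives $a_1^2\equiv3\pmod4$, which is impossible.
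\end{proof}

\section{Other parameters with a dimension drop}\label{S-5}

This section contains the proof of Theorem \ref{thm-jump}. It does not use Sections \ref{S-3} and \ref{S-4}. In place of the Fourier estimate, we show that a Bernoulli convolution of dimension less than $1$ is at a definite distance from each of its translates.

For probability measures $\nu,\nu'$ on $\R$, let $d_{TV}(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$, where $E$ runs over Borel sets. Let $\tau_\beta(t)$ be this distance between the distributions of $X_\beta$ and $X_\beta+t$.

\begin{lem}\label{lem-TV}
Let $\beta\in(1,2)$, and let $j$ be a positive integer with $\dim(\mu_\beta)\le1-2/j$. Then $\tau_\beta(t)\ge2^{-j}$ for all $t\ne0$.
\end{lem}

\begin{proof}
We may assume that $t>0$. Write $X=X_\beta$ and $d=\dim(\mu_\beta)$, and let $\nu$ be the distribution of $X$. Let $U$ be uniform on $[0,1]$ and $\zeta$ uniform on $\{0,1\}$, independent of each other and of $(\sigma_n)$. We use the entropy at scale $r$, as in Breuillard and Varj\'u \cite{BV2019}:
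\[
g(r)=h(X+rU)-\log r,\qquad r>0,
\]
where $h$ denotes differential entropy. The variable $X+rU$ has the bounded, compactly supported density $x\mapsto\nu([x-r,x])/r$. So $g(r)$ is finite, and
\[
g(r)=-\E\log\nu\big([X-r(1-U),\,X+rU]\big).
\]
In particular, $g$ is non-increasing.

Given $\sigma_0$, the variable $X+rU$ is distributed as a translate of $\beta^{-1}(X+\beta rU)$, which has differential entropy $g(\beta r)+\log r$. By the data processing inequality and Theorem \ref{thm-FH},
\[
g(r)-g(\beta r)=I(\sigma_0;X+rU)\le I(\sigma_0;X)=d\log\beta.
\]
Choose $n$ with $2^j\le\beta^n<2^{j+1}$. Then
\begin{equation}\label{e-upper}
g(t)-g(2^jt)\le g(t)-g(\beta^nt)\le d(j+1)\log2.
\end{equation}

Next, $U+\zeta$ has the same distribution as $2U$. Therefore
\[
\log2+g(2r)-g(r)=I(\zeta;X+rU+r\zeta)\le I(\zeta;X+r\zeta)\le\tau_\beta(r)\log2.
\]
For the last step, observe that the distributions of $X$ and $X+r$ have a common part of mass $1-\tau_\beta(r)$, and that mutual information is convex in the conditional distributions. We sum this inequality over $r=2^it$, $0\le i<j$, noting that $\tau_\beta(2^it)\le2^i\tau_\beta(t)$ by the triangle inequality. Together with \eqref{e-upper}, this gives
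\[
2^j\tau_\beta(t)\ge j-d(j+1)=j(1-d)-d\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jump}]
Put $d_0=\dim(\mu_{\beta_0})$, and fix $j$ with $1-2/j>d_0$. For $v=(v_0,\ldots,v_{m-1})\in\{-1,1\}^m$, write $c_v(\beta)=\sum_{n<m}v_n\beta^{-n}$. By Theorem \ref{thm-HV}, there are $m\ge1$ and distinct $w,w'\in\{-1,1\}^m$ with $c_w(\beta_0)=c_{w'}(\beta_0)$. A nonzero polynomial has finitely many roots, so $c_w(\beta)\ne c_{w'}(\beta)$ for all $\beta\ne\beta_0$ close enough to $\beta_0$.

Let $W=(\sigma_0,\ldots,\sigma_{m-1})$ and $V=c_W(\beta_0)$. Once $\sigma_0,\ldots,\sigma_{n-1}$ are given, knowing $X_\beta$ amounts to knowing $\sum_{k\ge0}\sigma_{n+k}\beta^{-k}$. Hence $I(\sigma_n;X_\beta\mid\sigma_0,\ldots,\sigma_{n-1})=I(\sigma_0;X_\beta)$. As $V$ is a function of $W$, the chain rule and Theorem \ref{thm-FH} give
\begin{equation}\label{e-chain}
m\dim(\mu_\beta)\log\beta=I(W;X_\beta)=I(V;X_\beta)+I(W;X_\beta\mid V).
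\end{equation}
For $\beta=\beta_0$ the last term is zero, because $X_{\beta_0}-V$ is independent of $W$.

The quantity $I(V;X_{\beta_0})$ is the supremum, over finite partitions of $\R$ into intervals, of the mutual information between $V$ and the cell containing $X_{\beta_0}$. For a fixed partition, the corresponding quantity for $X_\beta$ is continuous at $\beta_0$, since $X_\beta\to X_{\beta_0}$ pointwise and $\mu_{\beta_0}$ has no atoms. Consequently,
\begin{equation}\label{e-lsc}
\liminf_{\beta\to\beta_0}I(V;X_\beta)\ge I(V;X_{\beta_0})=md_0\log\beta_0.
\end{equation}

Now let $\beta\ne\beta_0$ be close to $\beta_0$, and suppose that $\dim(\mu_\beta)\le1-2/j$. Let $\nu_v$ be the distribution of $X_\beta$ given $W=v$, and let $\bar\nu_v$ be its distribution given $V=c_v(\beta_0)$. Then $I(W;X_\beta\mid V)$ is the average over $v$ of the relative entropy of $\nu_v$ with respect to $\bar\nu_v$. We keep only the terms $v=w$ and $v=w'$, for which $\bar\nu_w=\bar\nu_{w'}$. Pinsker's inequality and the triangle inequality give
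\begin{align*}
I(W;X_\beta\mid V)&\ge2^{-m}\cdot2\big(d_{TV}(\nu_w,\bar\nu_w)^2+d_{TV}(\nu_{w'},\bar\nu_w)^2\big)\\
&\ge2^{-m}d_{TV}(\nu_w,\nu_{w'})^2=2^{-m}\tau_\beta(t)^2,
\end{align*}
where $t=\beta^m(c_w(\beta)-c_{w'}(\beta))\ne0$. By Lemma \ref{lem-TV}, the right-hand side is at least $2^{-m-2j}$. Combining this with \eqref{e-chain} and \eqref{e-lsc}, we obtain
\[
\liminf_{\beta\to\beta_0,\ \beta\ne\beta_0}\dim(\mu_\beta)\ge\min\Big\{1-\frac2j,\ d_0+\frac{2^{-m-2j}}{m\log\beta_0}\Big\}>d_0.\qedhere
\]
\end{proof}

\section{Final remarks}\label{S-6}

\begin{remark}
For $u=0$ and $\beta=\beta_3$, the right-hand side of \eqref{e-Phi} equals $\log2-\frac3{56}\log6$. This corresponds to the dimension bound $0.97995\ldots$, which is the level $4$ bound in \cite[Table~4]{FengFeng2022} and falls short of \eqref{e-value}. The oscillating term adds more than $0.001$, which makes up this shortfall with room to spare.
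\end{remark}

\begin{remark}
The bound $\dim(\mu_\beta)\ge\dim(\mu_{\beta_3})$ is sharp, but we make no such claim for the constants $0.9804094$ and $0.981$. The first comes from the computation in \cite{FengFeng2022}, and the second from the use of a single frequency. We have not determined $\inf_{\beta\in(1,2)\setminus\{\beta_3\}}\dim(\mu_\beta)$, nor the exact size of the jump at $\beta_3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV2019}
E.~Breuillard and P.~P.~Varj\'u.
\newblock On the dimension of Bernoulli convolutions.
\newblock {\em Ann. Probab.}, 47(4):2582--2617, 2019.

\bibitem{CFMZ2026}
G.~Cheng, X.~Fang, X.~Ma, and H.~Zhang.
\newblock Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions.
\newblock Preprint, arXiv:2610.12072, 2026.

\bibitem{CoverThomas}
T.~M.~Cover and J.~A.~Thomas.
\newblock {\em Elements of information theory}.
\newblock Second edition. Wiley, Hoboken, NJ, 2006.

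\bibitem{Erdos1939}
P.~Erd\H os.
\newblock On a family of symmetric Bernoulli convolutions.
\newblock {\em Amer. J. Math.}, 61:974--976, 1939.

\bibitem{Feng2005}
D.-J.~Feng.
\newblock The limited Rademacher functions and Bernoulli convolutions associated with Pisot numbers.
\newblock {\em Adv. Math.}, 195(1):24--101, 2005.

\bibitem{FengFeng2022}
D.-J.~Feng and Z.~Feng.
\newblock Estimates on the dimension of self-similar measures with overlaps.
\newblock {\em J. Lond. Math. Soc. (2)}, 105(4):2104--2135, 2022. arXiv:2103.01700.

\bibitem{FengHu2009}
D.-J.~Feng and H.~Hu.
\newblock Dimension theory of iterated function systems.
\newblock {\em Comm. Pure Appl. Math.}, 62(11):1435--1500, 2009.

\bibitem{Garsia1963}
A.~M.~Garsia.
\newblock Entropy and singularity of infinite convolutions.
\newblock {\em Pacific J. Math.}, 13:1159--1169, 1963.

\bibitem{GKT2002}
P.~J.~Grabner, P.~Kirschenhofer, and R.~F.~Tichy.
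\newblock Combinatorial and arithmetical properties of linear numeration systems.
\newblock {\em Combinatorica}, 22(2):245--267, 2002.

\bibitem{HareSidorov2018}
K.~G.~Hare and N.~Sidorov.
\newblock A lower bound for the dimension of Bernoulli convolutions.
\newblock {\em Exp. Math.}, 27(4):414--418, 2018. arXiv:1609.02131.

\bibitem{Hochman2014}
M.~Hochman.
\newblock On self-similar sets with overlaps and inverse theorems for entropy.
\newblock {\em Ann. of Math. (2)}, 180(2):773--822, 2014.

\bibitem{KPV2022}
V.~Kleptsyn, M.~Pollicott, and P.~Vytnova.
\newblock Uniform lower bounds on the dimension of Bernoulli convolutions.
\newblock {\em Adv. Math.}, 395:108090, 2022.

\bibitem{Varju2019}
P.~P.~Varj\'u.
\newblock On the dimension of Bernoulli convolutions for all transcendental parameters.
\newblock {\em Ann. of Math. (2)}, 189(3):1001--1011, 2019.

\bibitem{Wu2025}
M.~Wu.
\newblock Projection theorems with countably many exceptions and applications to the exact overlaps conjecture.
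\newblock Preprint, arXiv:2503.21923, 2025.

\end{thebibliography}

\end{document}
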